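\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Low Morse index without symmetry]{Solutions of low Morse index without any symmetry for semilinear elliptic equations in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B06; 35B07; 35J20; 35J61}
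\keywords{Semilinear elliptic equations; Morse index; Foliated Schwarz symmetry; Symmetry breaking; Local minimizers}

\begin{abstract}
Let $\Omega\subset\R^N$ be a ball or an annulus. By the theorems of Pacella and of Pacella and Weth, a solution of
\[
-\Delta u=g(|x|,u)\ \ \text{in }\Omega,\qquad u=0\ \ \text{on }\partial\Omega,
\]
with Morse index $m(u)\le N$ is foliated Schwarz symmetric, provided $g$ or $g_u$ is convex in $u$. We prove that without convexity this statement is false in every dimension. For each $N\ge3$ we construct a smooth $g$ and a positive solution with $m(u)\le N$ which is not invariant under any rotation or reflection. In the disc we construct such a solution with $m(u)=1$, the smallest index that a nonradial solution can have.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns classical solutions of the Dirichlet problem
\begin{equation}\label{P}
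-\Delta u=g(|x|,u)\ \ \text{in }\Omega,\qquad u=0\ \ \text{on }\partial\Omega,
\end{equation}
in a ball or an annulus $\Omega\subset\R^N$, $N\ge2$, with center $0$. To a solution we attach the operator $L_u=-\Delta-g_u(|x|,u)$ and the form
\[
Q_u(\psi)=\int_\Omega\big(|\nabla\psi|^2-g_u(|x|,u)\psi^2\big)\,dx,\qquad\psi\in H^1_0(\Omega).
\]
The Morse index $m(u)$ counts the negative Dirichlet eigenvalues of $L_u$ with multiplicity. We ask what $m(u)$ says about the symmetry of $u$ when no structure is imposed on $g$.

A low index can exclude symmetry. Aftalion and Pacella \cite{AP} proved that radial sign changing solutions of autonomous equations have $m(u)\ge N+1$. Moreira dos Santos and Pacella \cite{MP} obtained this bound for the H\'enon type nonlinearities $|x|^\alpha f(u)$ in the plane, and Amadori and Gladiali \cite{AG} treated higher dimensions. In the opposite direction, a low index can force symmetry. A function is \emph{foliated Schwarz symmetric} if it depends only on $|x|$ and on the angle between $x$ and a fixed direction, and is nonincreasing in that angle. The central result is due to Pacella \cite{Pa} for index one and to Pacella and Weth \cite{PW} for higher index; see also \cite{GPW}.

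\begin{theoremA}[Convex nonlinearities]
Let $g$ be smooth, and assume that $g$ or $g_u$ is convex in $u$. Then every solution of \eqref{P} with $m(u)\le N$ is foliated Schwarz symmetric.
\end{theoremA}

\begin{remark}
Convexity serves to compare $L_u$ with the linear equation solved by the difference between $u$ and its mirror image. It is also assumed in the extensions of Theorem~A to unbounded domains \cite{GPW}, to cooperative systems \cite{DP} and to solutions with a discrete symmetry \cite{Gl}. Several facts suggest that it could be merely technical. Solutions of index zero are radial for every $g$. Ground states and least energy nodal solutions are foliated Schwarz symmetric without convexity \cite{SW,BWW,CGGM}, and so are solutions which satisfy one reflection inequality \cite{SaW}. Global minimizers under integral constraints have partial symmetry in great generality \cite{Ma}.
\end{remark}

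To our knowledge, no example has been given which shows that Theorem~A needs a hypothesis on $g$. We give such examples in all dimensions. We say that $u$ \emph{has no symmetry} if the identity is the only $T\in O(N)$ with $u\circ T=u$.

\begin{theorem}\label{thm:N}
Let $N\ge3$ and let $\Omega\subset\R^N$ be a ball or an annulus. There exist $g\in C^\infty([0,\infty)\times\R)$ and a positive solution $u\in C^\infty(\overline\Omega)$ of \eqref{P} such that $m(u)\le N$ and $u$ has no symmetry.
\end{theorem}

In the plane all symmetry can be lost already at index one, so that the original theorem of \cite{Pa} fails as well.

\begin{theorem}\label{thm:2}
Let $\Omega\subset\R^2$ be the unit disc. There exist $g\in C^\infty([0,\infty)\times\R)$ and a positive solution $u\in C^\infty(\overline\Omega)$ of \eqref{P} such that $m(u)=1$ and $u$ has no symmetry. Moreover, the kernel of $L_u$ is spanned by the angular derivative $\partial_\theta u$.
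\end{theorem}

Our nonlinearities are built for the purpose. We do not claim that they can be taken of the form $|x|^\alpha f(u)$, and we do not determine the least possible index in Theorem~\ref{thm:N}.

The solution of Theorem~\ref{thm:N} is a local minimizer of an energy in which $N$ integral constraints are penalized, and this gives $m(u)\le N$. Each constraint creates a spherical cap in a thin shell of its own. The caps are free to rotate, and the natural tendency of a scalar equation is to align their centers. To keep the centers linearly independent, we arrange the caps so that they enclose a small hole, and we fill the hole with a metastable bubble which pushes them apart. Suitable contacts between the caps prevent the hole from opening. The main difficulty is that all pairs of caps must be in contact, while a scalar function transmits only one number from a shell to the next. We overcome it by taking $N-1$ of the caps almost concentric and confining all their boundaries to a single transition layer. The passage from this geometric picture to \eqref{P} follows the method of Kohn and Sternberg \cite{KS} for producing local minimizers by $\Gamma$-convergence.

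The proof of Theorem~\ref{thm:2} is different. By Courant's theorem, if $u$ is nonradial and $m(u)=1$, then $\partial_\theta u$ has exactly two nodal domains. We start from an explicit solution of a linear equation which has this property and no symmetry. It is modelled on the spherical harmonics with two nodal domains found by Stern and Lewy; see \cite{Le,BH}. We then perturb the nonlinearity near the critical values of $u(r,\cdot)$. The solution hardly moves, while $L_u$ acquires a large positive potential along the nodal line of $\partial_\theta u$, which removes all negative directions but one.

Section~\ref{sec:prel} reduces Theorem~\ref{thm:N} to a variational problem on the sphere. That problem is solved in Section~\ref{sec:N}. Section~\ref{sec:2} contains the planar construction and uses from the previous sections only Remark~\ref{rem:pos}.

\section{Preliminary results}\label{sec:prel}

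\subsection{A change of the unknown}
Call a smooth function of $(r,s)\in[0,\infty)\times\R$ \emph{tame} if it is independent of $s$ for large positive $s$ and for large negative $s$, and is constant for $r$ outside a compact subset of $\{|x|:x\in\Omega\setminus\{0\}\}$.

\begin{lemma}\label{lem:change}
Let $a>0$ and $F,G_1,\dots,G_N$ be tame. Let $w\in H^1_0(\Omega)$ be a local minimizer, for the $L^2$ distance, of
\begin{equation}\label{J}
\cJ(w)=\int_\Omega\big(a(|x|,w)|\nabla w|^2+F(|x|,w)\big)dx+\sum_{j=1}^N\Big(\int_\Omega G_j(|x|,w)\,dx\Big)^2 .
\end{equation}
Put $\Xi(r,s)=\int_0^s\sqrt{a(r,t)}\,dt$. Then $u=\Xi(|x|,w)$ is a smooth solution of \eqref{P} for some smooth $g$, and $m(u)\le N$.
\end{lemma}

\begin{proof}
The map $w\mapsto u$ is a bijection of $H^1_0(\Omega)$ and is bi-Lipschitz in $L^2$. Define $Y$ by $Y(r,\Xi(r,s))=\Xi_r(r,s)$, and let $Z(r,s)=\int_0^sY(r,t)\,dt$. With $r=|x|$ we have $a|\nabla w|^2=|\nabla u-Y(r,u)\nabla r|^2$. An integration by parts gives
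\[
\int_\Omega a|\nabla w|^2dx=\int_\Omega\Big(|\nabla u|^2+\Big[Y^2+2Z_r+\frac{2(N-1)}rZ\Big](r,u)\Big)dx .
\]
Hence
\[
\cJ=\int_\Omega\big(|\nabla u|^2-2\tilde F(r,u)\big)dx+\sum_{j=1}^N\Big(\int_\Omega\tilde G_j(r,u)\,dx\Big)^2,
\]
where $\tilde F,\tilde G_j$ are smooth, have bounded second derivatives in $u$, and are constant for small $r$. Let $\lambda_j=\int_\Omega\tilde G_j(r,u)\,dx$ at the minimizer. The Euler--Lagrange equation is \eqref{P} with $g=\partial_u(\tilde F-\sum_j\lambda_j\tilde G_j)$, and $u$ is smooth by elliptic regularity. The second variation gives
\[
Q_u(\psi)+\sum_{j=1}^N\Big(\int_\Omega\partial_u\tilde G_j(r,u)\,\psi\,dx\Big)^2\ge0\qquad\text{for all }\psi\in H^1_0(\Omega).
\]
So $Q_u\ge0$ on a subspace of codimension at most $N$.
\end{proof}

\begin{remark}\label{rem:pos}
In both theorems positivity can be arranged at the end. Let $-\Delta\xi=1$ in $\Omega$, $\xi=0$ on $\partial\Omega$. If $u$ is a smooth solution of \eqref{P}, then $u+M\xi$ solves \eqref{P} with the nonlinearity $g(r,s-M\xi(r))+M$. It has the same linearized operator and the same symmetries as $u$, and by the Hopf lemma it is positive for large $M$.
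\end{remark}

\subsection{From systems on the sphere to scalar equations}
Let $N\ge3$, $n=N-1$ and $S=S^{N-1}$. Fix numbers $c,\beta,\rho_0\in(0,1)$. A vector
\[
U=(q,v_1,\dots,v_n,\rho,z)\in[-1,1]\times[0,1]^n\times[-1,1]\times[0,1]
\]
is called \emph{admissible} if
\begin{equation}\label{adm}
\begin{aligned}
q>\beta\ &\Longrightarrow\ z=0,\\
\max_iv_i>0\ &\Longrightarrow\ z=0,\ \ q\ge-c,\ \ \rho\ge-\rho_0,\\
\min_iv_i<1\ &\Longrightarrow\ \rho\le\rho_0 .
\end{aligned}
\end{equation}
These vectors form a closed set. A map on $S$ is admissible if almost all its values are. We write $U_\alpha$ for the components of $U$. On the admissible maps of class $H^1$ we consider functionals
\begin{equation}\label{F}
\cF(U)=\sum_\alpha\Big\{a_\alpha\int_S|\nabla U_\alpha|^2+\int_SF_\alpha(U_\alpha)+\Big(\int_SG_\alpha(U_\alpha)\Big)^2\Big\},
\end{equation}
where $a_\alpha>0$, the functions $F_\alpha,G_\alpha$ are smooth, and $G_\alpha=0$ for the components $\rho$ and $z$. Thus at most $N$ squares occur. Distances between maps are taken in $L^2(S)$.

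\begin{proposition}\label{prop:real}
Suppose that, for some nonempty $\cM\subset L^2(S;\R^{N+2})$ and some $\delta>0$,
\begin{equation}\label{well}
\inf\{\cF(U):\dist(U,\cM)<\delta\}<\inf\{\cF(U):\dist(U,\cM)=\delta\}.
\end{equation}
Then there are a smooth $g$, a smooth solution $u$ of \eqref{P} with $m(u)\le N$, and a map $\bar U$ with $\dist(\bar U,\cM)<\delta$, such that every $T\in O(N)$ with $u\circ T=u$ satisfies $\bar U\circ T=\bar U$.
\end{proposition}

We first express \eqref{adm} through relations between neighbours in a finite sequence. Consider the intervals
\begin{gather*}
I_1=[1,2],\quad I_2=[0,1],\quad I_3=[2,7],\quad I_4=\dots=I_{n+2}=[3,4],\\
I_{n+3}=[0,2],\quad I_{n+4}=[5,7],\quad I_{n+5}=[2,5],
\end{gather*}
and put $\Psi_j(s)=\int_0^s\mathbf 1_{\R\setminus I_j}$. For $W=(w_0,\dots,w_{n+5})\in\R^{n+6}$ let
\[
d_j(W)=\Psi_j(w_j)-\Psi_j(w_{j-1}),\qquad 1\le j\le n+5 .
\]
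We call $W$ a \emph{chain} if all $d_j(W)$ vanish. This means that, for each $j$, the numbers $w_{j-1},w_j$ are equal or both lie in $I_j$. Define $\Phi(W)=(q,v_1,\dots,v_n,\rho,z)$ as follows:
\begin{itemize}
\item $q=-1,-c,\beta,1$ when $w_0=0,1,2,3$;
\item $z=1,0$ when $w_2=0,1$;
\item $v_i=0,1$ when $w_{i+2}=3,4$;
\item $\rho=-1,-\rho_0,\rho_0,1$ when $w_{n+5}=0,2,5,7$.
\end{itemize}
Each function is affine between consecutive listed points and constant beyond the extreme ones. So $U_\alpha=\Phi_\alpha(w_{j(\alpha)})$, with distinct indices $j(\alpha)$.

\begin{lemma}\label{lem:chain}
If $W$ is a chain, then $\Phi(W)$ is admissible. Every admissible $U$ equals $\Phi(W)$ for a chain $W\in[0,7]^{n+6}$ which is a Borel function of $U$.
\end{lemma}

\begin{proof}
Let $W$ be a chain. If $w_0>2$, then $w_2=w_0$ and $z=0$. If some $v_i>0$, then $w_3,\dots,w_{n+4}\ge3$. Hence $w_2\ge2$, $w_0\ge1$ and $w_{n+5}\ge2$. If some $v_i<1$, then $w_3,\dots,w_{n+4}\le4$, and hence $w_{n+5}\le5$. This is \eqref{adm}.

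Conversely, let $U$ be admissible. Let $w_0\in[0,3]$ and $w_{n+5}\in[0,7]$ be determined by $q$ and $\rho$.

Suppose that all $v_i$ vanish, so that $w_{n+5}\le5$. Put $w_{n+3}=w_{n+4}=\min\{w_{n+5},2\}$. If $w_0>2$, put $w_1=w_2=w_0$ and $w_3=\dots=w_{n+2}=2$. If $w_0\le2$, put $w_1=\min\{w_0,1\}$ and $w_2=\dots=w_{n+2}=1-z$.

Suppose that some $v_i>0$, so that $z=0$, $w_0\ge1$ and $w_{n+5}\ge2$. Put $w_1=w_2=\max\{w_0,2\}$. If $w_{n+5}\le5$, put $w_{i+2}=3+v_i$ and $w_{n+3}=w_{n+4}=w_{n+2}$. If $w_{n+5}>5$, then all $v_i=1$, and we put $w_3=\dots=w_{n+4}=w_{n+5}$. In each case $W$ is a chain and $\Phi(W)=U$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:real}}]
Fix $E_1<E_2<E_3$ strictly between the two sides of \eqref{well}. We use formula \eqref{F} also for maps which do not satisfy \eqref{adm}.

\smallskip\noindent\emph{Step 1.} There is $\Lambda>0$ such that every $W\in L^2(S;\R^{n+6})$ with $\Phi(W)\in H^1$ and $|\dist(\Phi(W),\cM)-\delta|\le1/\Lambda$ satisfies
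\begin{equation}\label{step1}
\cF(\Phi(W))+\Lambda\sum_j\int_Sd_j(W)^2\ge E_3 .
\end{equation}
Otherwise there are counterexamples $W^k$ with $\Lambda=k$. Truncating the entries to $[0,7]$ does not change $\Phi(W^k)$ and does not increase $|d_j(W^k)|$, so we may assume that they lie in $[0,7]$. Along a subsequence, $\Phi(W^k)\to U$ weakly in $H^1$ and a.e., and $d_j(W^k)\to0$ a.e. For a.e.\ $x$, any limit point of $W^k(x)$ is a chain with image $U(x)$. So $U$ is admissible, $\dist(U,\cM)=\delta$ and $\cF(U)\le E_3$, a contradiction.

\smallskip\noindent\emph{Step 2.} There is a bounded $W^*\in H^1(S;\R^{n+6})$ with $\dist(\Phi(W^*),\cM)<\delta$ and
\begin{equation}\label{step2}
\cF(\Phi(W^*))+\Lambda\sum_j\int_S|w^*_j-w^*_{j-1}|\,|d_j(W^*)|<E_1 .
\end{equation}
Take an admissible $U$ with $\dist(U,\cM)<\delta$ and $\cF(U)<E_1$, and write $U=\Phi(W)$ by Lemma~\ref{lem:chain}. It suffices to approximate $W$ in $L^2$ by bounded $H^1$ maps whose images under $\Phi$ tend to $U$ in $H^1$. Only the entries $w=w_{j(\alpha)}$ need an argument. Let $[a,b]$ be the interval where $\Phi_\alpha$ is strictly monotone. The truncation $t$ of $w$ to $[a,b]$ belongs to $H^1$. Let $\phi_-,\phi_+\ge0$ be smooth $L^2$ approximations of $(a-w)^+$ and $(w-b)^+$. Let $T_s$ equal $a$ on $[a,a+s]$, equal $b$ on $[b-s,b]$, and be affine in between. The function
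\[
T_s(t)-\phi_-\Big(1-\frac{t-a}s\Big)^++\phi_+\Big(1-\frac{b-t}s\Big)^+
\]
lies in $H^1$, and its truncation $T_s(t)$ tends to $t$ in $H^1$ as $s\to0$. The function itself tends in $L^2$ to $t-\phi_-\mathbf 1_{\{t=a\}}+\phi_+\mathbf 1_{\{t=b\}}$, which is as close to $w$ as we wish.

\smallskip\noindent\emph{Step 3.} We use the coordinates $t=\log|x|$ and $x/|x|\in S$. Fix $t_*$ such that the sphere $\{t=t_*\}$ lies in $\Omega$. For small $\eps>0$ let
\[
J_j=(t_*+2j\eps,\,t_*+(2j+1)\eps),\qquad0\le j\le n+5,
\]
and let $J_j'$ be the gap between $J_{j-1}$ and $J_j$. Define
\[
A(t,s)=\sum_{j=0}^{n+5}\mathbf 1_{J_j}(t)+\frac1\eps\sum_\alpha a_\alpha\Phi_\alpha'(s)^2\,\mathbf 1_{J_{j(\alpha)}}(t)+\eps\Lambda\sum_{j=1}^{n+5}\Psi_j'(s)^2\,\mathbf 1_{J_j'}(t).
\]
Let $\langle\cdot\rangle_\alpha$ denote the mean in $t$ over $J_{j(\alpha)}$. For $w\in H^1_0(\Omega)$ put $\bar U_\alpha(w)=\langle\Phi_\alpha(w)\rangle_\alpha$ and
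\begin{multline*}
\cJ_0(w)=\int\!\!\int_SA(t,w)\big(w_t^2+|\nabla_Sw|^2\big)\,dt\\
+\sum_\alpha\Big\{\int_S\big\langle F_\alpha(\Phi_\alpha(w))\big\rangle_\alpha+\Big(\int_S\big\langle G_\alpha(\Phi_\alpha(w))\big\rangle_\alpha\Big)^2\Big\}.
\end{multline*}
Let $w^*$ equal $w_j^*$ for $t\in J_j$ and be affine in $t$ on the gaps, and extend it to a function in $H^1_0(\Omega)$. Then $\bar U(w^*)=\Phi(W^*)$, and $\cJ_0(w^*)$ is the left side of \eqref{step2} up to $O(\eps)$.

Now suppose that $\dist(\bar U(w),\cM)=\delta$ and $\cJ_0(w)\le E_3$. Since $A\ge1$ on $J_j$, we have $\|w(t)-w(t')\|_{L^2(S)}\le C\sqrt\eps$ for $t,t'\in\overline{J_j}$, with $C$ independent of $\eps$ and $w$. Choose $t_j\in J_j$ so that, for $j=j(\alpha)$, the number $\int_S|\nabla\Phi_\alpha(w(t_j))|^2$ does not exceed its mean over $J_j$. Put $W=(w(t_j))_j$. Then $\|\Phi(W)-\bar U(w)\|_2\le C\sqrt\eps$. By the Cauchy--Schwarz inequality, the gap $J_j'=(t',t'')$ contributes to $\cJ_0(w)$ at least
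\[
\Lambda\|\Psi_j(w(t''))-\Psi_j(w(t'))\|_2^2\ge\Lambda\|d_j(W)\|_2^2-C\sqrt\eps .
\]
So \eqref{step1} gives $\cJ_0(w)\ge E_3-C\sqrt\eps$. We can therefore fix $\eps$ such that
\begin{equation}\label{step3}
\cJ_0(w^*)<E_1<E_2<\inf\{\cJ_0(w):\dist(\bar U(w),\cM)=\delta\}.
\end{equation}

\smallskip\noindent\emph{Step 4.} The functional $\cJ_0$ has the form \eqref{J}, except that its coefficients are not smooth and its weight $a_0=r^{2-N}A(\log r,s)$ is not positive. There is a bounded sequence of tame positive weights $a\ge a_0$ which converges to $a_0$ off finitely many lines $r=\mathrm{const}$ and $s=\mathrm{const}$. Replacing $a_0$ by $a$ does not decrease the functional. It changes the value at $w^*$ arbitrarily little, because $\nabla w^*=0$ a.e.\ on each level set of $w^*$. In the other terms we approximate the indicator functions of the shells in $L^1$, and the bounded functions $F_\alpha\circ\Phi_\alpha$, $G_\alpha\circ\Phi_\alpha$ uniformly, by smooth functions. The error is small uniformly in $w$.

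We obtain a functional $\cJ$ as in Lemma~\ref{lem:change} which satisfies \eqref{step3}, with the same map $\bar U$. It is coercive and weakly lower semicontinuous on $H^1_0(\Omega)$, and $\bar U$ is continuous for the $L^2$ distance. Hence $\cJ$ has a minimizer $w$ in $\{\dist(\bar U(w),\cM)\le\delta\}$. By \eqref{step3}, $\dist(\bar U(w),\cM)<\delta$, so $w$ is a local minimizer. Lemma~\ref{lem:change} gives $u$. If $u\circ T=u$, then $w\circ T=w$, and so $\bar U(w)\circ T=\bar U(w)$.
\end{proof}

\section{Proof of Theorem \ref{thm:N}}\label{sec:N}

We construct a functional \eqref{F} with the property \eqref{well}. Put
\[
c=\frac1{\sqrt2},\qquad\rho_0=\sin c,\qquad\eta=\frac1{8n^3},\qquad\gamma=1-\frac1n-\eta .
\]
For small $\sigma>0$ define $\beta\in(0,1)$ by $\beta^2/(1-\beta^2)=1-2\gamma\sigma^2$. Then $\beta=c+O(\sigma^2)$ and $1-\beta^2=1/(2-2\gamma\sigma^2)$. In Lemmas~\ref{lem:hole} and \ref{lem:layer} all constants depend only on $N$.

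To unit vectors $e=(e_1,\dots,e_N)$ we associate the open caps
\[
K_i=\{x\in S:x\cdot e_i>c\}\quad(i\le n),\qquad K_N=\{x\in S:x\cdot e_N>\beta\}.
\]
We call a map $U$ \emph{rigid}, with axes $e$, if
\[
q=x\cdot e_N,\qquad v_i=\mathbf 1_{K_i},\qquad\rho\in H^1(S;[-1,1]),\qquad z\in H^1(S;[0,1]).
\]
The axes are fixed positive multiples of the barycenters $\int_Sxv_i$ and $\int_Sxq$. The caps $K_i$, $i\le n$, have radius $\pi/4$, and the cap $\{q\ge-c\}$ has radius $3\pi/4$. So a rigid map is admissible if and only if
\begin{gather}
e_i\cdot e_N\ge0\ \ (i\le n),\qquad z=0\ \text{ on }K_1\cup\dots\cup K_N,\label{adm1}\\
\rho\ge-\rho_0\ \text{ on }K_1\cup\dots\cup K_n,\qquad\rho\le\rho_0\ \text{ off }K_1\cap\dots\cap K_n .\label{adm2}
\end{gather}
For distinct $i,j\le n$ write $e_i\cdot e_j=1-\sigma^2D_{ij}$ and $e_i\cdot e_N=\sigma^2\tau_i$. Consider the compact set
\[
\cK=\{e:\ D_{ij}\le1+\eta\ \text{ and }\ \tau_i\ge0\ \text{ for all }i,j\}.
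\]
It contains the following point $e^*$. Let $p_1,\dots,p_n\in\R^{N-2}$ be the vertices of a regular simplex with center $0$ and edge $\sqrt2$, and put
\[
e_i^*=\Big(\sigma p_i,\sqrt{1-\sigma^2(1-1/n)},\,0\Big),\qquad e_N^*=(0,0,1).
\]
For these axes $D_{ij}=1$ and $\tau_i=0$.

Let $\Sigma(e)$ be the set of points of $S$ which are nonnegative linear combinations of $e_1,\dots,e_N$. The \emph{hole} is $H(e)=\Sigma(e)\setminus(K_1\cup\dots\cup K_N)$.

\begin{lemma}\label{lem:hole}
There is $C_0\ge1$ such that the following holds for small $\sigma$ and all $e\in\cK$.
\begin{enumerate}[i)]
\item If $H(e)\neq\emptyset$, then $e_1,\dots,e_N$ are linearly independent and $H(e)$ lies in the interior of $\Sigma(e)$.
\item $|H(e)|\le C_0\sigma^N$.
\item $H(e^*)$ contains an open set of measure at least $\sigma^N/C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $x\in H(e)$. Since $x\ne e_N$, we can write $x=y/|y|$ with $y=\sum_{i\le n}\lambda_ie_i+te_N$, where $\lambda_i,t\ge0$ and $\sum\lambda_i=1$. Then $|y|=x\cdot y\le c+t\beta$. Put $t_0=c\beta/(1-\beta^2)=1+O(\sigma^2)$. By the choice of $\beta$,
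\[
|y|^2-(c+t\beta)^2=(1-\beta^2)(t-t_0)^2+\sigma^2\Big(\gamma-\sum_{i\ne j}\lambda_i\lambda_jD_{ij}+2t\sum_i\lambda_i\tau_i\Big).
\]
Since $\sum_{i\ne j}\lambda_i\lambda_j=1-\frac1n-\sum_i(\lambda_i-\frac1n)^2$, we get
\begin{multline}\label{key}
0\ge\frac{|y|^2-(c+t\beta)^2}{\sigma^2}\ge-2\eta+\frac{(t-t_0)^2}{2\sigma^2}+\sum_i\Big(\lambda_i-\frac1n\Big)^2\\
+\sum_{i\ne j}\lambda_i\lambda_j(1+\eta-D_{ij})+2t\sum_i\lambda_i\tau_i .
\end{multline}
All terms after $-2\eta$ are nonnegative. Therefore
\[
\lambda_i\ge\frac1{2n},\qquad t=1+O(\sigma),\qquad|D_{ij}-1|\le4n^2\eta,\qquad\tau_i\le1 .
\]
For $a\in\R^n$ and $y_a=\sum_{i\le n}a_ie_i$ it follows that
\[
|y_a|^2=(1-\sigma^2)\Big(\sum_i a_i\Big)^2+\sigma^2|a|^2-\sigma^2\sum_{i\ne j}a_ia_j(D_{ij}-1)\ge\frac{\sigma^2}2|a|^2,
\]
while $|y_a\cdot e_N|\le\sqrt n\,\sigma^2|a|$. So $y_a$ is not a multiple of $e_N$ when $a\neq0$, and the axes are independent. All coefficients of $y$ are positive, so $x$ is an interior point of $\Sigma(e)$.

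ii) For the same $x$, \eqref{key} gives $0\le t(\beta-x\cdot e_N)\le c+t\beta-|y|\le C\sigma^2$. Moreover $x$ is within $C\sigma$ of $(e_1+e_N)/|e_1+e_N|$. So $H(e)$ lies in the intersection of a geodesic ball of radius $C\sigma$ with a band of width $C\sigma^2$ along $\partial K_N$.

iii) The point $x^0=(0,\sqrt{1-\beta^2},\beta)$ satisfies
\[
(x^0\cdot e_i^*)^2=\frac{1-(\gamma+\eta)\sigma^2}{2(1-\gamma\sigma^2)}\le c^2(1-\eta\sigma^2),\qquad i\le n .
\]
Consider the points $x=(x',x_{N-1},x_N)\in S$ with $|x'|<b\sigma$, $x_{N-1}>0$ and $\beta-b\sigma^2<x_N<\beta$. They satisfy $x\cdot e_i^*\le x^0\cdot e_i^*+Cb\sigma^2$. So, for a small constant $b$, they lie outside all the caps. They also lie in $\Sigma(e^*)$, because $0$ is an interior point of the simplex with vertices $p_i$.
\end{proof}

The component $\rho$ keeps the numbers $D_{ij}$ below $1+\eta$. Let $P=c^{N-2}|S^{N-2}|$ be the perimeter of a cap of radius $\pi/4$, and put
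\[
\cR(\rho)=\int_S\Big(\sigma|\nabla\rho|^2+\frac{1-\rho^2}\sigma\Big)-\pi P .
\]

\begin{lemma}\label{lem:layer}
There is $\kappa>0$ such that the following holds as $\sigma\to0$, uniformly for $e\in\cK$ and $\rho\in H^1(S;[-1,1])$ satisfying \eqref{adm2}.
\begin{enumerate}[i)]
\item $\cR(\rho)\ge-o(1)$.
\item If some $D_{ij}=1+\eta$, then $\cR(\rho)\ge\kappa-o(1)$.
\item For $e=e^*$ there is such a $\rho$ with $\cR(\rho)\le o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use polar coordinates $x=e_1\cos\vartheta+\omega\sin\vartheta$, with $\omega\in S\cap e_1^\perp$. For $i\le n$ we have $K_i=\{\vartheta<\vartheta_i(\omega)\}$, where $\vartheta_i=\pi/4+(e_i-e_1)\cdot\omega+O(\sigma^2)$ in $C^1$. Put $\vartheta_-=\min_i\vartheta_i$, $\vartheta_+=\max_i\vartheta_i$ and
\[
\ell(\omega)=\frac{\vartheta_+-\vartheta_-}\sigma=\frac1\sigma\max_{i,j\le n}\,(e_i-e_j)\cdot\omega+O(\sigma).
\]
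Note that $|e_i-e_j|=\sigma\sqrt{2D_{ij}}$ and $(e_i-e_j)\cdot e_1=O(\sigma^2)$. In particular $\ell\le2$.

For a.e.\ $\omega$, the function $f(t)=\rho(\vartheta_-+\sigma t,\omega)$ is of class $H^1$ on the interval $J=[-\sigma^{-1/2},\ell+\sigma^{-1/2}]$. By \eqref{adm2}, $f\ge-\rho_0$ for $t\le\ell$ and $f\le\rho_0$ for $t\ge0$. We claim that
\begin{equation}\label{oned}
\int_J(f'^2+1-f^2)\,dt\ge\pi+\frac14\big((\ell-\sqrt2)^+\big)^2-o(1).
\end{equation}
We may assume that the integral is at most $4$. Then $1-f^2\le4\sqrt\sigma$ at some points $t_-\le0$ and $t_+\ge\ell$ of $J$. Necessarily $f(t_\mp)=\pm1+o(1)$. Hence
\[
\int_{t_-}^{t_+}(f'^2+1-f^2)\,dt=\pi+o(1)+\int_{t_-}^{t_+}\big(f'+\sqrt{1-f^2}\big)^2dt .
\]
On $[0,\ell]$ we have $f=\sin\phi$ with $|\phi|\le c$. There the last integrand equals $(\phi'+1)^2\cos^2\phi\ge\frac12(\phi'+1)^2$, and $\int_0^\ell(\phi'+1)\,dt\ge\ell-\sqrt2$. The Cauchy--Schwarz inequality gives \eqref{oned}.

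On $J$ the Jacobian $\sin^{N-2}\vartheta$ equals $c^{N-2}+o(1)$. Integrating \eqref{oned} in $\omega$ we obtain i). If $D_{ij}=1+\eta$, then $\ell\ge\sqrt{2+\eta}$ on a set of directions whose measure is bounded below. This gives ii).

For $e=e^*$ we have $\vartheta_+-\vartheta_-\le2c\sigma'$ with $\sigma'=\sigma(1+C\sigma)$. Let $\rho$ be the sine of the truncation to $[-\pi/2,\pi/2]$ of $\big(\frac12(\vartheta_++\vartheta_-)-\vartheta\big)/\sigma'$. It satisfies \eqref{adm2}. The functions $\vartheta_\pm$ have Lipschitz constant $O(\sigma)$, so the angular derivatives of $\rho$ are bounded, and they vanish outside a band of width $O(\sigma)$. Each meridian contributes $c^{N-2}\pi+o(1)$. This proves iii).
\end{proof}

The bubble is described by $z$. With $\mu=\kappa/(2C_0)$ and $\nu>0$, put
\[
\cB(z)=\frac\mu{\sigma^N}\int_S\big(\nu|\nabla z|^2+z^2-2z^4\big).
\]
On $[0,1]$ we have $z^2-2z^4\ge-1$, with equality at $z=1$. We now fix $\sigma$ so small that Lemma~\ref{lem:hole} holds and the errors in Lemma~\ref{lem:layer} are smaller than $\mu/(8C_0)$. By Lemma~\ref{lem:hole}~iii), we can then fix $\nu$ so small that $\cB(z)\le-\mu/(2C_0)$ for some smooth $z:S\to[0,1]$ supported in $H(e^*)$.

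Consider the class of rigid admissible maps with $e\in\cK$ and $z=0$ off $\Sigma(e)$. The set $\Sigma(e)$ depends continuously on $e\in\cK$ in the Hausdorff distance. So, by the direct method, $\cR(\rho)+\cB(z)$ attains its minimum $E_*$ on this class, and the set $\cM$ of minimizers is compact in $L^2$.

\begin{lemma}\label{lem:isolated}
For small $\delta>0$ the following holds.
\begin{enumerate}[i)]
\item Every map $U$ with $\dist(U,\cM)\le\delta$ has linearly independent barycenters $\int_Sxv_1,\dots,\int_Sxv_n,\int_Sxq$.
\item Every rigid admissible $U$ with $\dist(U,\cM)=\delta$ has $\cR(\rho)+\cB(z)>E_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Testing with $e^*$ we get $E_*\le-3\mu/(8C_0)$. By Lemma~\ref{lem:layer}~i), a minimizer has $z\not\equiv0$. So its hole is not empty, and its axes are independent by Lemma~\ref{lem:hole}~i). Since $\cM$ is compact, i) follows.

In our class $z$ vanishes off $H(e)$, so $\cB(z)\ge-\kappa/2$ by Lemma~\ref{lem:hole}~ii). Since $E_*<0$, Lemma~\ref{lem:layer}~ii) shows that all $D_{ij}<1+\eta$ on $\cM$.

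Let $U$ be as in ii), with axes $e$, and let $U^0\in\cM$ be a nearest point, with axes $e^0$. For small $\delta$, the previous remark and \eqref{adm1} give $e\in\cK$. By Lemma~\ref{lem:hole}~i), the boundary of $\Sigma(e)$ is covered by the open caps, on which $z=0$. Hence $z_1=z\mathbf 1_{\Sigma(e)}$ and $z_2=z-z_1$ belong to $H^1$, and
\[
\cR(\rho)+\cB(z)=\cR(\rho)+\cB(z_1)+\cB(z_2)\ge E_*+\cB(z_2).
\]
Moreover $\|z_2\|_2\le\delta+|\Sigma(e^0)\setminus\Sigma(e)|^{1/2}$, which tends to $0$ with $\delta$, uniformly in $U$. Since $0\le z_2\le1$ and $n\ge2$, the Gagliardo--Nirenberg inequality gives
\[
\int_Sz_2^4\le\int_Sz_2^{2+4/n}\le C\|z_2\|_2^{4/n}\|z_2\|_{H^1}^2 .
\]
So, for small $\delta$, we have $\cB(z_2)>0$ unless $z_2=0$. If $z_2=0$, then $U$ belongs to our class but not to $\cM$. In both cases ii) holds.
\end{proof}

It remains to enforce rigidity, using one squared integral for each of $q,v_1,\dots,v_n$.

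\begin{lemma}\label{lem:rigid}
For $k\in\mathbb N$ there are functionals $\mathcal H_k$ on $H^1(S;[-1,1])$ and $\mathcal P_k$ on $H^1(S;[0,1])$, each of the form of one summand of \eqref{F}, with the following properties.
\begin{enumerate}[i)]
\item $\mathcal H_k\ge-1/k$ and $\mathcal P_k\ge-1/k$.
\item If $\mathcal H_k(q_k)$ is bounded along a sequence $k\to\infty$, then a subsequence of $q_k$ converges in $L^2$ to $x\cdot b$ with $|b|=1$. If $\mathcal P_k(v_k)$ is bounded, then a subsequence of $v_k$ converges in $L^2$ to the indicator of a cap of radius $\pi/4$.
\item $\mathcal H_k(x\cdot b)=0$ for $|b|=1$. For each cap $K$ of radius $\pi/4$ there is $v_k$ with $\mathcal P_k(v_k)\le1/k$, which vanishes off $K$ and equals $1$ where $\dist(x,S\setminus K)\ge1/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
\mathcal D(q)=\int_S(|\nabla q|^2-nq^2)+\frac N{|S|}\Big(\int_Sq\Big)^2,\qquad\mathcal T(q)=\int_S\Big(\frac1N-q^2\Big).
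\]
By expansion in spherical harmonics, $\mathcal D\ge0$, with equality only for $q=x\cdot b$. If $|q|\le1$, such a function has $\mathcal T(q)\ge0$, with equality exactly when $|b|=1$. By compactness there is $M_k\ge k^2$ such that $\mathcal H_k:=M_k\mathcal D+k\mathcal T\ge-1/k$. If $\mathcal H_k(q_k)\le C$, then $\mathcal D(q_k)\to0$ and $\mathcal T(q_k)\le C/k$. This proves the assertions on $\mathcal H_k$.

Next let $\mathcal A_\eps(v)=\frac4\pi\int_S(\eps|\nabla v|^2+v(1-v)/\eps)$. We use the Modica--Mortola theorem \cite{Mo}, whose proof is the same on $S$: if $\eps\to0$ and $\mathcal A_\eps(v_\eps)$ is bounded, then a subsequence of $v_\eps$ converges in $L^2$ to the indicator of a set whose perimeter is at most $\liminf\mathcal A_\eps(v_\eps)$. We also use the isoperimetric theorem: caps are the only sets of least perimeter $I(V)$ among the subsets of $S$ of measure $V$.

Let $V_0$ be the measure of a cap of radius $\pi/4$, so that $I(V_0)=P$. Since $I$ is continuous, there is $b_k\ge k$ with $I(V)+b_k(V-V_0)^2\ge P-1/(2k^2)$ for all $V$. Put
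\[
\mathcal P_k(v)=k\Big[\mathcal A_{\eps_k}(v)+b_k\Big(\int_Sv-V_0\Big)^2-P\Big].
\]
If $\eps_k\le1/(\pi k)$ is small enough, the two theorems give i) and ii). For iii), let $d=\min\{\dist(x,S\setminus K),\pi\eps_k\}$ and $v_k=\sin^2(d/(2\eps_k))$. Then $\mathcal A_{\eps_k}(v_k)=P+O(\eps_k)$ and $\int_Sv_k=V_0+O(\eps_k)$. So $\mathcal P_k(v_k)\le1/k$ for small $\eps_k$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:N}}]
Fix $\delta$ as in Lemma~\ref{lem:isolated}. The functionals
\[
\cF_k(U)=\mathcal H_k(q)+\sum_{i=1}^n\mathcal P_k(v_i)+\cR(\rho)+\cB(z)
\]
have the form \eqref{F}. We show that they satisfy \eqref{well} for large $k$.

Let $U^k$ be admissible, with $\dist(U^k,\cM)=\delta$ and $\cF_k(U^k)$ bounded. By Lemma~\ref{lem:rigid}, a subsequence converges in $L^2$ to a rigid admissible map $U$ with $\dist(U,\cM)=\delta$ and $\cR(\rho)+\cB(z)\le\liminf\cF_k(U^k)$. By Lemma~\ref{lem:isolated}~ii), the right side of \eqref{well} therefore has lower limit strictly larger than $E_*$.

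Now take $U\in\cM$. The set $X=K_1\cap\dots\cap K_n$ is open, nonempty and geodesically convex, hence a Lipschitz domain. By \eqref{adm2}, $(\rho-\rho_0)^+\in H^1_0(X)$. Approximate this function in $H^1$ by $\phi$ with compact support in $X$ and $0\le\phi\le1-\rho_0$. Replace $\rho$ by $\min\{\rho,\rho_0\}+\phi$, and replace each $v_i$ by the function of Lemma~\ref{lem:rigid}~iii). For large $k$ the new map is admissible and of class $H^1$. Letting $k\to\infty$, and then $\phi\to(\rho-\rho_0)^+$, we see that the left side of \eqref{well} has upper limit at most $E_*$.

So Proposition~\ref{prop:real} gives a smooth $g$, a solution $u$ with $m(u)\le N$, and a map $\bar U$ with $\dist(\bar U,\cM)<\delta$. If $T\in O(N)$ and $u\circ T=u$, then $T$ fixes the $N$ barycenters of $\bar U$. They form a basis of $\R^N$ by Lemma~\ref{lem:isolated}~i), so $T$ is the identity. Remark~\ref{rem:pos} completes the proof.
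\end{proof}

\section{Another construction in the plane: proof of Theorem \ref{thm:2}}\label{sec:2}

In this section $\Omega$ is the unit disc, with polar coordinates $(r,\theta)$. The notation is independent of the previous sections. Put
\[
V(r)=\frac{80}{(1+r^2)^2},\qquad a(r)=\frac{r^3(1-r^2)}{(1+r^2)^4},\qquad h(r)=\frac1{r^2}-5+r^2,
\]
and
\[
u_0=a(r)\Big(\frac13\sin3\theta-h(r)\cos\theta\Big),\qquad w=\partial_\theta u_0=a(r)\big(\cos3\theta+h(r)\sin\theta\big).
\]
Under the stereographic map $X+iY=2re^{i\theta}/(1+r^2)$, $Z=(1-r^2)/(1+r^2)$ we have
\[
8a\,e^{3i\theta}=Z(X+iY)^3,\qquad8ah\,e^{i\theta}=Z(7Z^2-3)(X+iY).
\]
These are spherical harmonics of degree four. Hence $u_0$ and $w$ are smooth, vanish on $\partial\Omega$, and are annihilated by $L=-\Delta-V$. Let $Q$ be the quadratic form of $L$.

\begin{lemma}\label{lem:nodal}
The set $\Gamma=\{x\in\Omega:w(x)=0\}$ is a smooth simple arc which meets $\partial\Omega$ transversally at two points, and $\nabla w\ne0$ on $\Gamma$. In particular $w$ has exactly two nodal domains $D_+$ and $D_-$, and they are Lipschitz.
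\end{lemma}

\begin{proof}
For $0<r<1$ the equation $w=0$ means that $\sin\theta\neq0$ and
\[
h(r)=\Theta(\theta):=-\frac{\cos3\theta}{\sin\theta}.
\]
The function $h$ is a decreasing diffeomorphism of $(0,1)$ onto $(-3,\infty)$. The function $\Theta$ has period $\pi$. On $(0,\pi/6)$ it increases from $-\infty$ to $0$, with $\Theta'>0$. It is at least $-2$ on $[\pi/6,5\pi/6]$, it is positive on $(5\pi/6,\pi)$, and it tends to $+\infty$ at $\pi$. So $\Theta>-3$ exactly on a subinterval $(\theta_*,\pi)$ of $(0,\pi)$. Thus $\Gamma$ consists of the curve $r=h^{-1}(\Theta(\theta))$, $\theta_*<\theta<\pi$, which joins $\partial\Omega$ to the origin, of its antipodal image, and of the origin. The remaining assertions follow from $h'<0$, from $\Theta'(\theta_*)>0$, and from $w=x_2+O(|x|^3)$ at the origin.
\end{proof}

The function $\Theta$ has finitely many critical values. Remove from $(0,1)$ the radii at which $h$ takes one of them, and call the remaining set $R$. For $r\in R$ the critical points $\theta_j(r)$ of $u_0(r,\cdot)$ are nondegenerate, and they depend smoothly on $r$ in each component of $R$. Put
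\[
\tau_j(r)=u_0(r,\theta_j),\qquad\kappa_j(r)=\tfrac12|\partial_\theta^2u_0(r,\theta_j)|,\qquad n_j(r)=\#\{i:\tau_i(r)=\tau_j(r)\}.
\]
To $0\le\chi\in C_c^\infty(R)$ we associate a measure $\mu$ on $\Gamma$ and a form on $H^1_0(\Omega)$:
\[
\int\psi\,d\mu=\int_0^1\chi(r)\sum_j\frac{n_j(r)}{\sqrt{\kappa_j(r)}}\,\psi(r,\theta_j(r))\,r\,dr,\qquad Q^\mu(\psi)=Q(\psi)+\int\psi^2d\mu .
\]

\begin{lemma}\label{lem:mu}
One can choose $\chi$ so that the eigenvalues of $Q^\mu$ satisfy $\lambda_1<\lambda_2=0<\lambda_3$. The kernel of $Q^\mu$ is then spanned by $w$.
\end{lemma}

\begin{proof}
Take $\chi_k$ with $\chi_k\ge k$ on compact sets which exhaust $R$. Suppose that each corresponding form is nonpositive on a three-dimensional space. The $L^2$-orthonormal bases of these spaces are bounded in $H^1_0$. Passing to weak limits, we find a three-dimensional space on which $Q\le0$ and whose elements have zero trace on $\Gamma$. This space lies in $H^1_0(D_+)\oplus H^1_0(D_-)$. But $w$ is a first Dirichlet eigenfunction of $L$ in $D_+$ and in $D_-$. So $Q\ge0$ on this direct sum, with a null space of dimension two. This contradiction shows that $\lambda_3>0$ for some $k$.

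Since $w=0$ on $\Gamma$, the function $w$ lies in the kernel of $Q^\mu$, and $Q^\mu(|w|)=0$. On the other hand $Q^\mu(|w|,\psi)=-2\int_\Gamma|\nabla w|\psi$ does not vanish for all $\psi$. Hence $Q^\mu$ is not semidefinite, that is, $\lambda_1<0$.
\end{proof}

Fix this $\chi$. Choose an odd function $\zeta\in C_c^\infty(\R\setminus\{0\})$ with
\begin{equation}\label{zeta}
\int_\R\zeta(s^2)\,ds=0,\qquad\int_\R\zeta'(s^2)\,ds=1 .
\end{equation}
This is possible, since the conditions read $\int_0^\infty\zeta\,t^{-1/2}dt=0$ and $\int_0^\infty\zeta\,t^{-3/2}dt=2$. Our nonlinearity is the smooth function
\[
g_\delta(r,s)=V(r)s-\delta^{1/2}\chi(r)\sum_j\zeta\Big(\frac{s-\tau_j(r)}\delta\Big),\qquad\delta>0 .
\]
We have $g_\delta(r,u_0+\delta t)=V(u_0+\delta t)-\delta\,b_\delta(x,t)$, where
\[
b_\delta(x,t)=\delta^{-1/2}\chi(r)\sum_j\zeta\Big(\frac{u_0(x)-\tau_j(r)}\delta+t\Big).
\]
Primes on $b_\delta$ denote derivatives in $t$, and $\mathcal G$ is the Dirichlet Green operator of $-\Delta$ in $\Omega$.

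\begin{lemma}\label{lem:conc}
There are bounded functions $M_\delta\ge0$ with $|b_\delta|+|b_\delta'|+|b_\delta''|\le M_\delta(x)$ for $|t|\le1$, such that the following holds as $\delta\to0$.
\begin{enumerate}[i)]
\item $\int_\Omega M_\delta\le C$, and $\int_\Omega M_\delta\psi^2\le C\|\psi\|_2\|\psi\|_{H^1}$ for $\psi\in H^1_0(\Omega)$.
\item The functions $\mathcal Gf$, where $|f|\le M_\delta$ for some $\delta\le1$, form a relatively compact subset of $C(\overline\Omega)$.
\item $b_\delta(\cdot,0)\rightharpoonup0$ and $b_\delta'(\cdot,0)\rightharpoonup\mu$ in the sense of measures.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_\delta$ be $C\delta^{-1/2}$ times the indicator of the set where $r\in\supp\chi$ and $\min_j|u_0-\tau_j(r)|\le C\delta$. The critical points of $u_0(r,\cdot)$ are uniformly nondegenerate for $r\in\supp\chi$. Hence
\begin{equation}\label{slice}
\int_0^{2\pi}M_\delta(r,\theta)\,d\theta\le C\qquad\text{for all }r .
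\end{equation}
Together with $\sup_\theta\psi^2\le C\int_0^{2\pi}(\psi^2+|\psi\psi_\theta|)\,d\theta$, this gives i).

By \eqref{slice}, the integral of $M_\delta$ over any disc of radius $s$ is at most $Cs$. So the part $|x-y|<s$ of the Green kernel contributes $O(s|\log s|)$ to $\mathcal Gf$, uniformly. Away from the diagonal the kernel is uniformly continuous. This gives ii).

For iii), fix $r\in\supp\chi$ and $j$, and integrate in $\theta$ against a continuous function. The noncritical points with $u_0=\tau_j$ contribute $O(\delta^{1/2})$. Near a critical point $\theta_i$ with $\tau_i=\tau_j$, substitute $\theta=\theta_i+s\sqrt{\delta/\kappa_i}$. In the limit we obtain a point mass of weight $\kappa_i^{-1/2}\int\zeta(\pm s^2)\,ds=0$ for $b_\delta$, and of weight $\kappa_i^{-1/2}\int\zeta'(\pm s^2)\,ds=\kappa_i^{-1/2}$ for $b_\delta'$. Here we used \eqref{zeta} and the oddness of $\zeta$. Finally we integrate in $r$, using \eqref{slice} and dominated convergence.
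\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:2}}]
\emph{Step 1. The solution.} We look for $u_\delta=u_0+\delta\phi$, and we first solve
\begin{equation}\label{aux}
L\phi+b_\delta(x,\phi)+\langle\phi,w\rangle w=0\ \ \text{in }\Omega,\qquad\phi=0\ \ \text{on }\partial\Omega,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the $L^2$ product. In $C(\overline\Omega)$ this is the equation
\[
\mathcal N_\delta(\phi):=\phi+\mathcal G\big[-V\phi+b_\delta(\cdot,\phi)+\langle\phi,w\rangle w\big]=0 .
\]
By Lemma~\ref{lem:conc}, $\mathcal N_\delta(0)\to0$, and $D\mathcal N_\delta$ is Lipschitz on the unit ball, uniformly in $\delta$.

The operator $D\mathcal N_\delta(0)$ is a compact perturbation of the identity. We claim that it has a uniformly bounded inverse for small $\delta$. If not, along a sequence $\delta\to0$ there are $\psi_\delta$ of norm one with $D\mathcal N_\delta(0)\psi_\delta\to0$. By Lemma~\ref{lem:conc}, a subsequence converges uniformly to some $\psi\ne0$ with
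\[
\psi=\mathcal G\big[V\psi-\psi\mu-\langle\psi,w\rangle w\big].
\]
Since $\psi\mu\in H^{-1}(\Omega)$, we have $\psi\in H^1_0(\Omega)$ and $Q^\mu(\psi,\cdot)=-\langle\psi,w\rangle\langle w,\cdot\rangle$. Testing with $w$ gives $\langle\psi,w\rangle=0$. Then $\psi$ lies in the kernel of $Q^\mu$ and is orthogonal to $w$, which contradicts Lemma~\ref{lem:mu}.

It follows that $\phi\mapsto\phi-D\mathcal N_\delta(0)^{-1}\mathcal N_\delta(\phi)$ is a contraction of a ball of radius $C\|\mathcal N_\delta(0)\|_\infty$. We obtain solutions $\phi_\delta$ of \eqref{aux} with $\|\phi_\delta\|_\infty\to0$. The function $u_\delta=u_0+\delta\phi_\delta$ is smooth, vanishes on $\partial\Omega$, and satisfies $-\Delta u_\delta=g_\delta(r,u_\delta)-c_\delta w$ for a constant $c_\delta$. Multiply this equation by $\partial_\theta u_\delta$ and integrate. By rotational invariance only the last term survives, so $c_\delta\langle w,\partial_\theta u_\delta\rangle=0$. But
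\[
\langle w,\partial_\theta u_\delta\rangle=-\langle\partial_\theta w,u_\delta\rangle\longrightarrow\|w\|_2^2>0 .
\]
Hence, for small $\delta$, we have $c_\delta=0$ and $\partial_\theta u_\delta\not\equiv0$. Thus $u_\delta$ solves \eqref{P} with $g=g_\delta$.

\smallskip\noindent\emph{Step 2. The index.} We have
\[
Q_{u_\delta}(\psi)=Q(\psi)+\int_\Omega B_\delta\psi^2dx,\qquad B_\delta=b_\delta'(\cdot,\phi_\delta).
\]
Since $\phi_\delta\to0$ uniformly, Lemma~\ref{lem:conc} gives $|B_\delta|\le M_\delta$ and $B_\delta\rightharpoonup\mu$. By Lemma~\ref{lem:conc}~i), functions with $\|\psi\|_2=1$ and $Q_{u_\delta}(\psi)\le0$ are bounded in $H^1_0(\Omega)$. By the same estimate and the density of smooth functions, $\int B_\delta\psi_\delta^2\,dx\to\int\psi^2d\mu$ whenever $\psi_\delta\rightharpoonup\psi$ in $H^1_0(\Omega)$.

So, if $Q_{u_\delta}$ were nonpositive on a three-dimensional space along a sequence $\delta\to0$, the same would hold for $Q^\mu$. By Lemma~\ref{lem:mu}, the third eigenvalue of $L_{u_\delta}$ is therefore positive for small $\delta$. The function $\partial_\theta u_\delta$ lies in the kernel of $L_{u_\delta}$ and changes sign. Hence the first eigenvalue is negative and the second is zero. Thus $m(u_\delta)=1$, and the kernel is spanned by $\partial_\theta u_\delta$.

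\smallskip\noindent\emph{Step 3. Absence of symmetry.} Fix $r_0\in(0,1)$ with $h(r_0)\ne0$, and let $\hat u_k$ be the Fourier coefficients of a function $u$ on the circle $r=r_0$. If $u$ is invariant under a nontrivial rotation, then $\hat u_1=0$. If $u$ is invariant under a reflection, then $\hat u_3\,\overline{\hat u_1}^{\,3}$ is real. For $u_0$ this product is purely imaginary and nonzero. Since $u_\delta\to u_0$ uniformly, $u_\delta$ has no symmetry for small $\delta$. Remark~\ref{rem:pos} completes the proof.
\end{proof}

\end{document}
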